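\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\esc}{\mathrm{esc}}

\begin{document}

\title[Counting trajectories that escape in finite time]{A sharp count of trajectories escaping to infinity in finite time, and a question of Langley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langley proved that if $f$ is transcendental meromorphic with finitely many poles, then $\dot z=f(z)$ has infinitely many trajectories that reach infinity in finite time. We show that their integrated counting function is at least $(1-o(1))T(r,f)$ outside a small set of radii. The constant $1$ is sharp, and the result follows from an inequality valid for every transcendental meromorphic function. Langley suggested that his theorem might extend to all $f$ whose inverse has a direct singularity over $\infty$. We show that it does not: for such an $f$, all trajectories of all the flows $\dot z=e^{i\theta}f(z)$ can be bounded.
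\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be meromorphic in $\C$. A \emph{trajectory} of
\begin{equation}\label{flow}
\dot z=f(z)
\end{equation}
is a maximal solution $z(t)$, $\alpha<t<\beta$, avoiding the poles of $f$, taken up to translation of time. We call it \emph{incomplete} if $\beta<\infty$, and \emph{escaping} if in addition $z(t)\to\infty$ as $t\to\beta$. We use two standard facts \cite[\S2]{L1}. An incomplete trajectory either is escaping or tends to a pole. A pole of order $m$ is the forward limit of exactly $m+1$ trajectories, all of them incomplete.

\subsection*{Known results}
If $f$ has a pole of order $d\ge2$ at infinity, there are $d-1$ escaping trajectories (King and Needham \cite{KN}). Langley \cite[Theorem 1.1]{L1} proved that there are infinitely many if $f$ is transcendental with finitely many poles. For most $r$, his proof gives about $\nu(r)^{1/4}$ of them passing near $|z|=r$, where $\nu$ is the Wiman--Valiron central index. For $e^z$ this is $r^{1/4}$, while the true number is about $r/\pi$.

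Langley also found infinitely many escaping trajectories in each neighbourhood of a logarithmic singularity of $f^{-1}$ over $\infty$ \cite[Theorem 1.2]{L1}. In \cite[\S3]{L1} he suggested that infinitely many might exist whenever $f^{-1}$ has a \emph{direct singularity over $\infty$}. This means that some component of some set $\{|f|>M\}$ contains no pole, but contains a path to infinity on which $f\to\infty$.

Later, Langley \cite{L2} showed that for entire $f$ the escaping trajectories have transverse measure zero, although there may be uncountably many. Alvarez-Parrilla and Muci\~no-Raymundo \cite{AM} showed that every non-rational singular analytic vector field on a compact Riemann surface has infinitely many trajectories that are not defined for all real time. Kainz and Lebiedz \cite{KL}, continuing work of Broughan, studied finite-time blow-up on the boundaries of basins. I know of no earlier general count better than Langley's, and of no earlier answer to his question.

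\subsection*{New results}
We use the standard notation of Nevanlinna theory \cite{H}. Let $n_\inc(r)$ and $n_\esc(r)$ be the numbers, possibly infinite, of incomplete and of escaping trajectories that meet $\{|z|\le r\}$. Put
\[
N_\inc(r)=\int_1^r n_\inc(t)\,\frac{dt}t,\qquad N_\esc(r)=\int_1^r n_\esc(t)\,\frac{dt}t .
\]

\begin{theorem}\label{A}
Let $f$ be any transcendental meromorphic function in $\C$. As $r\to\infty$ outside a set of finite logarithmic measure,
\begin{equation}\label{main}
N_\inc(r)\ge T(r,f)+\overline N(r,f)-\log r-O\bigl(T(r,f)^{1/2}\log T(r,f)\bigr).
\end{equation}
In particular, if $f$ has finitely many poles, then outside that set
\begin{equation}\label{main2}
N_\esc(r)\ge(1-o(1))\,T(r,f).
\end{equation}
\end{theorem}

Inequality \eqref{main2} follows from \eqref{main} because only finitely many trajectories then end at poles, and $\log r=o(T(r,f))$. It gives
\[
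n_\esc(2r)\ge(1-o(1))\,T(r,f)/\log r\to\infty
\]
with no exceptional set, so it contains \cite[Theorem 1.1]{L1}.

Both main terms in \eqref{main} are sharp.
\begin{itemize}
\item For $f=e^z$ we have $e^{-z(t)}=e^{-z(0)}-t$. The escaping trajectories are the lines $\operatorname{Im}z\in2\pi\mathbb Z$, so $N_\esc(r)\sim r/\pi=T(r,f)$.
\item For $f=\tan z$ we have $\sin z(t)=e^t\sin z(0)$. The incomplete trajectories are the real intervals $(k\pi/2,(k+1)\pi/2)$, so $N_\inc(r)\sim4r/\pi\sim T(r,f)+\overline N(r,f)$.
\end{itemize}
I do not claim that the error term is optimal.

The second theorem answers Langley's question in the negative.

\begin{theorem}\label{B}
\textup{(a)} There is a transcendental meromorphic function $f$ such that $f^{-1}$ has a direct singularity over $\infty$ and, for every real $\theta$, every trajectory of $\dot z=e^{i\theta}f(z)$ is bounded.

\textup{(b)} There is a transcendental entire function $f$ such that, for every real $\theta$, every trajectory of $\dot z=e^{i\theta}f(z)$ that tends to infinity as $t\to\beta$ satisfies $\liminf_{t\to\beta}|f(z(t))|=0$.
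\end{theorem}

The function in (b) has infinitely many escaping trajectories, but none of them eventually stays in a set $\{|f|>M\}$ with $M>0$. So the localisation in \cite[Theorem 1.2]{L1} fails for direct singularities even when $f$ is entire. The construction gives no upper bound on the growth of these functions.

\subsection*{Sources of the methods}
Section 2 combines the classical Poincar\'e--Bendixson count of tangencies with an observation from \cite{L1}: Cauchy's theorem bounds the duration of a returning trajectory that encloses no zero or pole. Section 3 uses a length--area argument in the style of Ahlfors. It also needs a bound for the number of zeros of a real part on a circle, a quantity studied in \cite{HK,MT}; we prove the version required. Section 4 uses the standard construction of conformal maps from lacunary series (see \cite{P}).

\section{An index inequality}

Let $\Gamma$ be a smooth, positively oriented Jordan curve through no zero or pole of $f$, and let $\Omega$ be its exterior. Let $\tau$ be its unit tangent and put $\varphi=\arg(f/\tau)$. A point of $\Gamma$ where $\varphi\in\pi\mathbb Z$ is a \emph{tangency}. Any other point is an \emph{exit point} if $f$ points into $\Omega$ there, and an \emph{entry point} otherwise.

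A tangency is \emph{non-degenerate} if the derivative $\varphi'$ along $\Gamma$ is non-zero there. In the local coordinate $\int dz/f$ the trajectories are horizontal lines, and $\Gamma$ is then a graph with a non-degenerate extremum. There are two kinds.
\begin{itemize}
\item At an \emph{inner} tangency ($\varphi'>0$) the trajectory touches $\Gamma$ from inside. The neighbouring trajectories on one side make a short excursion into $\Omega$, between points of $\Gamma$ on either side of the tangency.
\item At an \emph{outer} tangency ($\varphi'<0$) the trajectory touches $\Gamma$ from $\Omega$. The neighbouring trajectories on one side locally miss $\Gamma$, and those on the other side cross it twice. Along $\Gamma$, there are entry points on one side of the tangency and exit points on the other.
\end{itemize}

\begin{proposition}\label{index}
Assume that all tangencies are non-degenerate and that no trajectory contains two of them. Let $S\subset\Gamma$ be a union of $k$ open arcs with disjoint closures, or let $S=\Gamma$ and $k=0$. Put $\ell=\int_S|dz|/|f|$. Let
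\begin{itemize}
\item $I$ and $E$ be the numbers of inner and outer tangencies in $S$;
\item $X$ be the number of tangencies in $\Gamma\setminus S$ that the flow reaches from some point of $S$ in time at most $\ell$;
\item $n$ be the number of incomplete trajectories that meet $\Gamma$ and tend to $\infty$ or to a pole in $\Omega$.
\end{itemize}
Then $2n\ge I-E-2k-X$.
\end{proposition}

\begin{proof}
\emph{Step 1: bridges.}
A \emph{bridge} is a trajectory segment that runs from an exit point to an entry point and otherwise lies in $\Omega$. It divides $\Omega\cup\{\infty\}$ into two Jordan domains. The bounded one is its \emph{lens}, and the open arc of $\Gamma$ bounding the lens is its \emph{base}. Distinct bridges are disjoint. Hence their lenses are nested or disjoint, and so are their bases.

Call a bridge \emph{admissible} if its base lies in $S$ and its lens contains no zero or pole of $f$. We need three properties.

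(i) \emph{An admissible bridge has duration at most $\ell$.} Its duration is the integral of $dz/f$ along it. By Cauchy's theorem this equals the integral along the base.

(ii) \emph{The base of an admissible bridge contains exactly one more inner tangency than outer tangencies.} Follow the base in the direction of $\Gamma$ and return along the bridge. Then $\arg f$ has no net change, the tangent turns by $-2\pi$, and the angle between them is constant on the bridge. Let $\vartheta_1,\vartheta_2\in(0,\pi)$ be the angles of the lens at the beginning and end of the base. Up to a fixed multiple of $\pi$, it follows that $\varphi$ runs from $-\vartheta_1$ to $\vartheta_2$ along the base. Its signed number of crossings of $\pi\mathbb Z$ is therefore $1$.

(iii) \emph{Every bridge lies in the interior of a band of bridges that is free of zeros and poles.} This follows from transversality and continuous dependence. Within the band, the bases vary continuously and are strictly nested at both ends, and the lenses differ only by parts of the band.

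\smallskip
\emph{Step 2: maximal families.}
Let $O\subset S$ be the union of the bases of admissible bridges. It contains every inner tangency in $S$. By (iii), if an admissible bridge has both ends in $S$, then both ends lie in $O$.

Since bases are nested or disjoint, each compact connected subset of $O$ lies in a single admissible base. Thus $O\ne\Gamma$, and each component $J$ of $O$ is an increasing union of admissible bases. By (ii), $J$ contains one more inner tangency than outer tangencies. If $E'$ is the number of outer tangencies in $S\setminus O$, then $O$ has exactly
\begin{equation}\label{components}
I-E+E'
\end{equation}
components.

Discard the components, at most $2k$ in number, that have an endpoint outside $S$. For each remaining $J$, choose admissible bridges $B_j$ whose bases increase to $J$. Let $B_j$ run from $p_j\in J$ to $q_j\in J$ in time $d_j$. After passing to a subsequence, $p_j$ tends to one end $p$ of $J$, $q_j$ tends to the other end $q$, and $d_j\to d\le\ell$. Note that $p,q\in S\setminus O$, and that $J$ is determined by an endpoint together with the side of that point on which $J$ lies.

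We say that $J$ is \emph{singular} if the solution starting at $p$ has lifetime at most $d$, and \emph{regular} otherwise.

\smallskip
\emph{Step 3: there are at most $2n$ singular components.}
If $J$ is singular, continuous dependence shows that the forward orbit of $p$ stays in $\overline\Omega$. So $p$ lies on a trajectory counted by $n$.

Fix such a trajectory. There are at most two candidates for $p$ on it: its last transversal intersection $p'$ with $\Gamma$, and an outer tangency $x$ that is followed by no transversal intersection. If no singular component has $p=x$, we get at most two components, one on each side of $p'$.

Suppose that some singular component has $p=x$. There is only one such component, because the $p_j$ are exit points and these lie on one side of $x$. For a singular component with $p=p'$, the number $d$ exceeds the time from $p'$ to $x$. So for large $j$ the bridge $B_j$ passes $x$ without meeting $\Gamma$. This determines the side of $p'$ on which $p_j$ lies. Again we get at most two components in total.

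\smallskip
\emph{Step 4: each regular component gives an outer tangency outside $O$.}
If $J$ is regular, the $B_j$ converge uniformly to a trajectory segment $\gamma\subset\overline\Omega$ from $p$ to $q$. It is not a point, since a bridge of small diameter has a small base. If $\gamma$ contained no tangency, it would be a bridge. By (iii) it would be admissible with base $J$, giving $p\in O$, which is false. So $\gamma$ contains a tangency $x=x(J)$. It is unique by hypothesis, and it is outer because $\gamma\subset\overline\Omega$.

A bridge cannot be prolonged within $\overline\Omega$ and contains no tangency, so $\gamma$ meets no bridge. If $x$ lay in an admissible base, $\gamma$ would be confined to that base and its lens, and again $p\in O$. Hence $x\notin O$. Since $x$ is reached from $p\in S$ in time at most $\ell$, there are at most $E'+X$ possibilities for $x$.

\smallskip
\emph{Step 5: the map $J\mapsto x(J)$ is injective.}
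Suppose that $x(J)=x(J')=x$ with $J\ne J'$. Each of $J,J'$ has two distinct endpoints, since otherwise it would be the only component of $O$. Let $x^-$ and $x^+$ be the points of $\Gamma$ immediately before and after $x$ on its trajectory, when they exist. They are transversal intersections. The pair $(p,q)$ must be one of
\[
(x^-,x),\qquad(x,x^+),\qquad(x^-,x^+).
\]
Each pair determines the component. In the first case the $q_j$ lie on the entry side of $x$. In the second the $p_j$ lie on the exit side. In the third the $B_j$ pass $x$ without meeting $\Gamma$, which fixes the side of $x^-$ on which the $p_j$ lie.

Therefore $J$ and $J'$ give different pairs. So both $x^\pm$ exist, none of $x^-,x,x^+$ lies in $O$, and $J,J'$ are two of the three arcs of $\Gamma\setminus\{x^-,x,x^+\}$. The trajectory segments from $x^-$ to $x$ and from $x$ to $x^+$ cut $\Omega\cup\{\infty\}$ into three Jordan domains, one adjacent to each arc.

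The domain $D$ adjacent to $J$ is bounded by $J\cup\gamma$. It is the increasing union of the lenses of the $B_j$, since their boundary curves converge uniformly to $J\cup\gamma$. Thus $\overline D$ is bounded and contains no zero or pole. The same holds for the domain $D'$ adjacent to $J'$.

The third domain therefore contains $\infty$. It is bounded by the third arc and by a trajectory segment. By the local picture at $x$ and transversality at $x^\pm$, the trajectories running just inside it along this segment form bridges. Such a bridge has its lens in a small neighbourhood of $\overline D\cup\overline{D'}$, and its base is a slight enlargement of the arc $\overline J\cup\overline{J'}\subset S$. So it is admissible, and its base contains both $J$ and $J'$. This is a contradiction.

\smallskip
Steps 3--5 and \eqref{components} give $I-E+E'\le2k+2n+E'+X$, as required.
\end{proof}

\section{Proof of Theorem \ref{A}}

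Put $g(z)=f(z)/z$, $u=\log|g|$ and $C_t=\{|z|=t\}$. In integrals we write $z=te^{i\theta}$. On $C_t$ we have
\[
\varphi=\arg g-\pi/2,\qquad \partial_\theta\varphi=\re(zg'/g)=t\,\partial_tu .
\]
So the tangencies on $C_t$ are the zeros of $\re g$.

For almost every $t$, the circle $C_t$ contains no zero or pole and all its tangencies are non-degenerate. Indeed, after removing the countably many zeros, poles and critical points of $g$, the set $\{\re g=0\}$ is a smooth one-dimensional manifold. Degenerate tangencies on it are critical points of the function $|z|$, and Sard's theorem applies.

For real $s$ define
\begin{align*}
a(t,s)&=\frac1{2\pi}\int_{\{\theta:\,u>s\}}\re\frac{zg'}{g}\,d\theta,\qquad
b(t,s)=\#\{z\in C_t:u(z)=s\},\\
n^*(t)&=n_\inc(t)-n(t,f)-\overline n(t,f).
\end{align*}
If $C_t$ contains no pole, then $n^*(t)\ge0$ is the number of incomplete trajectories that meet $\{|z|\le t\}$ and do not end at a pole in that disc.

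\begin{lemma}\label{circle}
Let $\Lambda\ge1$. Suppose that $|zg'/g|\le\Lambda$ whenever $\bigl|\log|z/t|\bigr|\le1/\Lambda$, and that all tangencies on $C_t$ are non-degenerate. Put $h=\log(40\Lambda)$, and let $c(t,s)$ be the number of tangencies on $C_t$ at which $s-h\le u\le s$. Then, for all but finitely many $s$,
\[
n^*(t)\ge a(t,s)-b(t,s)-c(t,s).
\]
\end{lemma}

\begin{proof}
Exclude the finitely many critical values of $u|_{C_t}$ and the values of $u$ at tangencies. Let $S=\{z\in C_t:u>s\}$. In the notation of Proposition \ref{index}, $2k=b(t,s)$ and $\ell\le2\pi e^{-s}$. On each arc of $S$, the signed number of crossings of $\pi\mathbb Z$ by $\varphi$ differs from the increment of $\varphi/\pi$ by less than $1$. Hence
\[
I-E\ge2a(t,s)-k,
\]
and this also holds if $S=C_t$.

We now separate the tangencies. Near each one, write $C_t$ as a graph in the coordinate $\int dz/f$. Add a small multiple of a non-negative bump function that is constant near the extremum, choosing the sign so that the curve moves into the disc. This preserves the number and kinds of the tangencies. A trajectory meets the coordinate neighbourhood in only countably many horizontal segments, so we can place the tangencies on distinct trajectories. Make the changes away from the ends of $S$, without crossing a zero or pole, and so small that for the new curve $\ell\le7e^{-s}$, $u>s-1$ on $S$, and each tangency has moved by less than $1/(2\Lambda)$ in the coordinate $\zeta=\log z$.

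In this coordinate the flow is $\dot\zeta=g$. Let $x$ be an original tangency with $u(x)<s-h$. On the disc $|\zeta-\log x|\le1/\Lambda$ we have $u<s-h+1$, so this disc misses $S$. Reaching the displaced tangency from $S$ therefore takes time at least
\[
\frac{e^{h-s-1}}{2\Lambda}=\frac{20}{e}\,e^{-s}>\ell .
\]
Thus $X\le c(t,s)$. Proposition \ref{index} gives $2n^*(t)\ge2a(t,s)-3k-c(t,s)$, which implies the claim.
\end{proof}

We shall average this inequality over $s$ and integrate over $t$.

\subsection*{Preliminary estimates}
By Borel's lemma \cite[Lemma 2.4]{H}, for $r$ outside a set of finite logarithmic measure we have
\[
T(R,g)\le2T,\qquad\text{where } T=T(r,g),\quad R=re^{1/T}.
\]
Fix a large such $r$. Note that $T\sim T(r,f)$ and $\log R=o(T)$. Implied constants below depend only on $f$. Put $L(t)=\log(R/t)$. Then $L\ge1/T$ on $[1,r]$, and
\begin{equation}\label{Lint}
\int_1^r\frac{dt}{tL(t)}=\log(T\log R)=O(\log T).
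\end{equation}

Let $N(\cdot,w)$ be the integrated counting function of the $w$-points of $g$. The first main theorem gives $N(R,w)-N(1,w)=O(T)$ uniformly in $w$, since the spherical proximity function on $C_1$ is bounded in $w$. Changing variables by $w=g(z)$, we get, for every measurable $\sigma\ge0$,
\begin{equation}\label{area}
\int_1^r\!\!\int_0^{2\pi}\sigma(g)\,|zg'|^2L(t)\,d\theta\,\frac{dt}t\le O(T)\int_\C\sigma\,dA .
\end{equation}

The function $g$ has $O(T^2)$ zeros and poles $z_j$ in $|z|<re^{1/(2T)}$, counted with multiplicity. The differentiated Poisson--Jensen formula in this disc gives
\begin{equation}\label{PJ}
\frac{zg'(z)}{g(z)}=\sum_j\pm\frac z{z-z_j}+O(T^3)\qquad\bigl(|z|\le re^{1/(4T)}\bigr).
\end{equation}
Indeed, the boundary integral contributes $O(T^2)\cdot O(T)$, and each reflected zero or pole contributes $O(T)$. For $t\ne|z_j|$, the function $\re\bigl(z/(z-z_j)\bigr)$ on $C_t$ equals $\frac12$ plus or minus half a Poisson kernel, so its modulus has mean at most $1$. Hence, for all $s$ and almost all $t\in[1,r]$,
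\begin{equation}\label{abound}
a(t,s)=O(T^3).
\end{equation}

Let $\sigma_0(w)=|\re w|^{-1/2}(1+|w|^2)^{-1}$, which is integrable over $\C$. Call $t\in[1,r]$ \emph{good} if
\begin{enumerate}
\item[(G1)] $\bigl|\log|z_j/t|\bigr|\ge2T^{-5}$ for all $z_j\ne0$;
\item[(G2)] $\int_0^{2\pi}\sigma_0(g)|zg'|^2\,d\theta\le T^5$;
\item[(G3)] all tangencies on $C_t$ are non-degenerate.
\end{enumerate}
The other $t\in[1,r]$ form a set of logarithmic measure $O(T^{-3})$; for (G2) this follows from \eqref{area} and $L\ge1/T$. By \eqref{PJ} and (G1), Lemma \ref{circle} applies to every good $t$ with $\Lambda=T^8$. Thus $h=O(\log T)$.

\subsection*{The number of tangencies}
We claim that for good $t$ the number $v(t)$ of tangencies on $C_t$ satisfies
\begin{equation}\label{vbound}
v(t)=O\bigl(T/L(t)\bigr).
\end{equation}
The function $G(z)=g(z)+\overline{g(t^2/\bar z)}$ is meromorphic in $\C\setminus\{0\}$ and equals $2\re g\not\equiv0$ on $C_t$. Let $\mu(\rho)$ be the mean of $\log|G|$ on $C_\rho$. By symmetry, $\mu(t^2/R)=\mu(R)$. Jensen's formula for the annulus $t^2/R<|z|<R$ therefore reads
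\[
2\mu(R)-2\mu(t)=\sum_{\text{zeros of }G}W-\sum_{\text{poles of }G}W,\qquad W(z)=L(t)-\bigl|\log|z/t|\bigr| .
\]
The poles of $G$ come from poles of $g$ and their reflections in $C_t$. The weight $W$ is invariant under this reflection, and $0<W(z)\le\log(R/|z|)$. Hence
\[
v(t)L(t)\le2\mu(R)-2\mu(t)+2N(R,g).
\]
For $1/R\le\rho\le R$ we have $m(\rho,g)\le T(R,g)+O(\log R)$. So
\[
\mu(R)\le m(R,g)+m(t^2/R,g)+\log2=O(T).
\]
Write $\langle\cdot\rangle$ for the mean over $C_t$. By (G2) and the concavity of the logarithm,
\[
-\tfrac12\langle\log|\re g|\rangle\le5\log T+\langle\log(1+|g|^2)\rangle-2\langle\log|zg'|\rangle .
\]
Jensen's formula gives $\langle\log|zg'|\rangle\ge-2N(t,g)-O(1)$. So the right side is at most $O(T)$, and $-\mu(t)\le O(T)$. This proves \eqref{vbound}.

\subsection*{Averaging}
Put $H=T^{1/2}\log T$, and let $0\le s\le H$. The function $m(t,e^{-s}g)$ is continuous in $t$ and locally Lipschitz off a discrete set. Its derivative with respect to $\log t$ is $a(t,s)$ almost everywhere. By \eqref{abound}, the radii that are not good contribute $O(1)$ to the integral of this derivative. Therefore
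\begin{equation}\label{aint}
\int_{\rm good}a(t,s)\,\frac{dt}t= m(r,e^{-s}g)-m(1,e^{-s}g)+O(1)\ge m(r,g)-H-O(1).
\end{equation}

Next,
\[
\int_0^Hb(t,s)\,ds=\int_{\{0<u<H\}}|\partial_\theta u|\,d\theta\le\int_{\{0<u<H\}}\Bigl|\frac{zg'}g\Bigr|\,d\theta .
\]
Apply \eqref{area} with $\sigma(w)=|w|^{-2}$ on $1<|w|<e^H$ and $\sigma=0$ elsewhere, so that $\int\sigma\,dA=2\pi H$. The Cauchy--Schwarz inequality and \eqref{Lint} give
\begin{equation}\label{bint}
\frac1H\int_1^r\!\!\int_0^Hb(t,s)\,ds\,\frac{dt}t=O\Bigl(\frac{(TH\log T)^{1/2}}H\Bigr)=O(H).
\end{equation}

Finally, $\int_0^Hc(t,s)\,ds\le h\,v(t)$. By \eqref{vbound} and \eqref{Lint},
\begin{equation}\label{cint}
\frac1H\int_{\rm good}\int_0^Hc(t,s)\,ds\,\frac{dt}t=O\Bigl(\frac{T\log^2T}H\Bigr)=O(H).
\end{equation}

Use Lemma \ref{circle} for good $t$, and $n^*(t)\ge0$ for almost all other $t$. Then \eqref{aint}--\eqref{cint} yield
\[
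N_\inc(r)-N(r,f)-\overline N(r,f)\ge m(r,g)-O(H).
\]
Since $m(r,g)\ge m(r,f)-\log r$, this is \eqref{main}. \qed

\section{Proof of Theorem \ref{B}}

The plan is to build larger and larger Jordan curves on which the field points inwards, except at places where $|f|$ is tiny. This gives (b). For (a), we correct the field at those places by inserting poles. These poles are enclosed by curves on which $|f|<1$, so they do not destroy the direct singularity.

Let $\D$ be the unit disc. Besides Runge's and Koebe's theorems, we use two classical results.
\begin{itemize}
\item \emph{Becker's theorem} \cite{B}. If $\psi$ is holomorphic in $\D$, $\psi'\neq0$, and $(1-|\zeta|^2)|\zeta\psi''/\psi'|\le\kappa<1$, then $\psi$ extends to a quasiconformal homeomorphism of the plane.
\item \emph{Mergelyan's theorem} \cite[Ch.~II, \S10]{G}. Let $Q\subset\C$ be compact with finitely many complementary components. Every function continuous on $Q$ and holomorphic in its interior is a uniform limit on $Q$ of rational functions with poles off $Q$. By Runge's theorem, the poles in the unbounded component may be placed at $\infty$.
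\end{itemize}

\begin{lemma}\label{conf}
There is an absolute constant $C_0>1$ with the following property. For every $\eta>0$ there are entire functions $\psi_N$ and polynomials $b_N$, $N\ge1$, such that:
\begin{enumerate}
\item[(i)] $\psi_N$ is univalent near $\overline\D$, with $\psi_N(0)=0$ and $\psi_N'(0)=1$;
\item[(ii)] $\psi_N(\zeta)\to\zeta$ and $b_N\to0$ locally uniformly in $\D$;
\item[(iii)] on $\partial\D$ we have $|b_N|\le C_0$, and $|b_N+1|<1/4$ wherever $|\psi_N'|\ge\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n$ with $e^{-\sqrt n/12}<\eta$, and put $P(\zeta)=\frac16\sum_{k=1}^n\zeta^{3^k}$. For $0\le x<1$ we have $3^kx^{3^k-1}\le\frac32\sum_{3^{k-1}\le j<3^k}x^j$. Summing over $k$ gives
\begin{equation}\label{bloch}
(1-|\zeta|^2)|P'(\zeta)|\le\tfrac12\qquad(\zeta\in\D).
\end{equation}

With respect to normalised length on $\partial\D$, the mean of $(\re P)^2$ is $n/72$. The mean of $|P|^4$ is $6^{-4}(2n^2-n)\le8(n/72)^2$. By the Paley--Zygmund inequality, $(\re P)^2>n/144$ on a set of measure at least $1/32$. Since $P$ is odd, the open set
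\[
Z=\{\zeta\in\partial\D:\re P(\zeta)<-\sqrt n/12\}
\]
has measure at least $1/64$.

Choose a smooth $\chi:\partial\D\to[0,1]$ supported in $Z$, with mean $1/100$. Let $\omega$ be holomorphic in $\D$ and continuous on $\overline\D$, with $\re\omega=\chi$ on $\partial\D$ and $\omega(0)=1/100$. The function $e^{200\omega-2}$ equals $1$ at the origin, has modulus at most $e^{198}$, and has modulus $e^{-2}<1/4$ on $\partial\D\setminus Z$. Approximating $e^{200\omega-2}-1$ uniformly on $\overline\D$, we obtain a polynomial $b$ with
\[
b(0)=0,\qquad|b|\le C_0:=e^{200}\ \text{ on }\overline\D,\qquad|b+1|<\tfrac14\ \text{ on }\partial\D\setminus Z .
\]

Set $b_N(\zeta)=b(\zeta^N)$ and $\psi_N(\zeta)=\int_0^\zeta\exp P(w^N)\,dw$. Property (ii) is clear. Property (iii) holds because $|\psi_N'(\zeta)|\ge\eta$ forces $\zeta^N\notin Z$. By \eqref{bloch} and the Schwarz--Pick lemma for $\zeta\mapsto\zeta^N$, we have $(1-|\zeta|^2)|\psi_N''/\psi_N'|\le1/2$. Becker's theorem shows that $\psi_N$ is injective on $\overline\D$. Since $\psi_N'$ has no zeros, (i) follows.
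\end{proof}

Let $\Sigma$ be the open sector $\{w\ne0:|\arg w|<\pi/4\}$.

\begin{lemma}\label{step}
Let $f_0$ be rational, with all its finite poles in $K=\{|z|\le\rho\}$. Let $0<\varepsilon<1/4$ and $|c|=1$. There are a Jordan domain $G\supset K$, with analytic boundary and inward unit normal $\mathbf n$, and rational functions $F_1,F_2$ with the following properties. Each $F_j-f_0$ is holomorphic on $K$ and has modulus less than $\varepsilon$ there. Moreover:
\begin{enumerate}
\item[(1)] $F_1-f_0$ is a polynomial. At each point of $\partial G$, either $|F_1|<\varepsilon$ or $cF_1/\mathbf n\in\Sigma$.
\item[(2)] $cF_2/\mathbf n\in\Sigma$ at every point of $\partial G$. The finite poles of $F_2$ outside $K$ lie in an open set $V\subset G\setminus K$ such that $|F_2|<1$ on $\partial V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_0=p_0+r_0$, where $p_0$ is a polynomial and $r_0(\infty)=0$. Put $\delta=\varepsilon/(10C_0)$. Choose $A>8\rho$ such that $|r_0|\le\delta$ on $|z|\ge A/4$. Then choose $M>8\max_{|z|\le A}|p_0|$, and apply Lemma \ref{conf} with $\eta=8\delta/M$.

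Put $\Phi=A\psi_N$ and $G=\Phi(\D)$. By Koebe's theorem,
\[
K\subset\Phi(\{|\zeta|<1/2\}),\qquad \partial G\subset\{|z|\ge A/4\}.
\]
Define a holomorphic function $F$ near $\overline G$ by
\[
F(\Phi(\zeta))=\psi_N'(\zeta)\bigl(p_0(A\zeta)+\bar cM\zeta\,b_N(\zeta)\bigr).
\]
By Lemma \ref{conf}(ii), $(F-p_0)\circ\Phi\to0$ uniformly on $|\zeta|\le1/2$ as $N\to\infty$. Fix $N$ such that $|F-p_0|<\varepsilon$ on $K$.

Let $z=\Phi(\zeta)\in\partial G$. If $|\psi_N'(\zeta)|<\eta$, then
\[
|F(z)+r_0(z)|\le\eta(M/8+MC_0)+\delta=(2+8C_0)\delta<\varepsilon .
\]
If $|\psi_N'(\zeta)|\ge\eta$, then
\[
\left|\frac{c\,(F(z)+r_0(z))}{-M\zeta\psi_N'(\zeta)}-1\right|\le|b_N(\zeta)+1|+\frac18+\frac\delta{M\eta}<\frac12 .
\]
Since $-\zeta\psi_N'(\zeta)$ is a positive multiple of $\mathbf n(z)$, in this case $c(F+r_0)/\mathbf n\in\Sigma$.

Thus $c(F+r_0)/\mathbf n$ maps the compact set $\partial G$ into the open set $\Sigma\cup\{|w|<\varepsilon\}$. By Runge's theorem we may replace $F$ by a polynomial close to it on $\overline G$. Adding $r_0$ gives $F_1$.

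To construct $F_2$, let $Y$ be the compact subset of $\partial G$ where $cF_1/\mathbf n\notin\Sigma$. Then $|F_1|<\varepsilon$ on $Y$. Choose a finite union $J$ of open arcs of $\partial\D$ covering $\Phi^{-1}(Y)$, and $t_0\in(1/2,1)$, such that $|F_1|<\varepsilon$ on the closure of
\[
V=\Phi\bigl(\{t\zeta:\zeta\in J,\ t_0<t<1\}\bigr).
\]
The compact set $Q=\overline G\setminus V$ contains $K$, $\partial G$ and $\partial V$. It has finitely many complementary components, and the bounded ones make up $V$.

Choose a continuous $\chi:\partial G\to[0,1]$ that equals $1$ on $Y$ and has compact support in $\Phi(J)$. Put $q=2\varepsilon\bar c\,\chi\,\mathbf n$ on $\partial G$, and $q=0$ on the rest of $Q$. Near each point of $\Phi(J)$ the set $Q$ coincides with $\partial G$. Hence $q$ is continuous on $Q$, and it vanishes in the interior of $Q$. On $\partial G$ we have
\[
c(F_1+q)/\mathbf n=cF_1/\mathbf n+2\varepsilon\chi\in\Sigma .
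\]
Off $Y$ this holds because $\Sigma+[0,\infty)\subset\Sigma$. On $Y$ it holds because the value lies within $\varepsilon$ of $2\varepsilon$. Also $|F_1+q|<3\varepsilon<1$ on $\partial V$, and $q=0$ on $K$.

By Mergelyan's theorem, $q$ is a uniform limit on $Q$ of rational functions whose finite poles lie in $V$. Adding a sufficiently close approximant to $F_1$ gives $F_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Start with $f_0\equiv2$. Given $f_{n-1}$, apply Lemma \ref{step} with $c=i^n$, with $\varepsilon=\varepsilon_n$, and with a disc $K_n$ of radius at least $n$ whose interior contains the finite poles of $f_{n-1}$ and the closures of all earlier domains. Call the new domain $G_n$. Take $f_n=F_2$ for part (a), with associated set $V_n$, and take $f_n=F_1$ for part (b).

The conclusions about $f_n$ on $\partial G_n$ and $\partial V_n$ are open conditions on compact sets. So they survive any perturbation of size at most some $\delta_n>0$ on $\overline{G_n}$. At stage $n$ we take
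\[
\varepsilon_n=2^{-n-2}\min(1,\delta_1,\dots,\delta_{n-1}).
\]
Then $f=\lim f_n$ is meromorphic in $\C$, and $f-f_n$ is holomorphic with modulus at most $\delta_n$ in the interior of $K_{n+1}$. Hence $f$ satisfies those conclusions for every $n$. Also $|f(0)|>1$.

Fix $\theta$. There are arbitrarily large $n$ with $|\arg(e^{i\theta}i^{-n})|\le\pi/4$; call these $n$ \emph{suitable}. For suitable $n$, the field $e^{i\theta}f$ points strictly into $G_n$ at every point of $\partial G_n$ where $i^nf/\mathbf n\in\Sigma$.

We shall use one observation to exclude rational limits. If $f(z)\sim az^d$ at infinity, with $a\ne0$ and $d\ge0$, then for some $\theta$ a trajectory of $\dot z=e^{i\theta}f(z)$ tends to infinity, and $\liminf|f|>0$ along it. For $d\ge2$ this is the result of \cite{KN}. For $d\le1$, take $\theta=-\arg a$ and start at a large positive number.

\smallskip
(a) For suitable $n$ the field points inwards on all of $\partial G_n$, so no solution can leave $G_n$ in forward time. The $G_n$ increase to $\C$, so every forward half-trajectory is bounded. Replacing $\theta$ by $\theta+\pi$ deals with backward time.

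Let $U_1$ be the component of $\{|f|>1\}$ containing $0$. Every pole of $f$ lies in some $V_n$, while $0\notin V_n$ and $|f|<1$ on $\partial V_n$. So $U_1$ contains no pole, and hence neither does $\overline{U_1}$. The winding number of $f$ along $\partial G_1$ equals that of $\mathbf n$, namely $1$. Thus $f$ has a zero, and $U_1\ne\C$.

The function equal to $\log|f|$ in $U_1$ and to $0$ elsewhere is therefore subharmonic and non-constant in $\C$. By Liouville's theorem for subharmonic functions it is unbounded above. So $U_1$ contains a component $U_2$ of $\{|f|>2\}$. Repeating the argument gives components $U_k$ of $\{|f|>k\}$ with $U_1\supset U_2\supset\cdots$. Choose points $w_k\in U_k$ and join $w_k$ to $w_{k+1}$ within $U_k$. Along the resulting path $f\to\infty$. The path tends to infinity because $\overline{U_1}$ contains no pole.

If $f$ were rational, it would thus have a pole at infinity, and the observation above would give an unbounded trajectory. So $f$ is transcendental, and $f^{-1}$ has a direct singularity over $\infty$.

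\smallskip
(b) Here every $f_n$ is a polynomial, so $f$ is entire. A trajectory that tends to infinity must leave $G_n$ for every large suitable $n$. At its first point of exit the field does not point strictly inwards, so $|f|<\varepsilon_n$ there. Hence $\liminf_{t\to\beta}|f(z(t))|=0$. Since $f(0)\ne0$, the observation above shows that $f$ is not a polynomial.
\end{proof}

\end{document}
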